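\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ii}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ones}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{proof}{\par\noindent{\bf Proof}\\}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Defect of the Fourier matrix in a real basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Tadej and \.Zyczkowski for the defect of the Fourier matrix $F_N$ of any size. Two real bases are exhibited in which the differential of the map $U\mapsto(|U_{j,m}|^2)$ at $F_N$ is, up to a scalar, the identity minus a permutation matrix. The defect is then read off from its definition, with no auxiliary operator and no comparison of real and complex dimensions. One of these bases also yields a brief proof that, for $N$ a prime power, the dephased complex Hadamard matrices near $F_N$ form an orbit whose dimension equals the defect.
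\end{abstract}

{\bf MSC-class:}\ \ 05B20, 15B51, 65T50

\section{Introduction}

Let $\U$ be the manifold of $N\times N$ unitary matrices, and let $f$ assign to $U\in\U$ the bistochastic matrix
\begin{equation}\label{eq_f}
  [f(U)]_{j,m}=|U_{j,m}|^2 .
\end{equation}
Bistochastic matrices form a set of dimension $(N-1)^2$. The amount by which the rank of $f$ at $U$ falls short of this number is the {\sl defect} $\dd(U)$, introduced by Tadej and \.Zyczkowski \cite{TZ06,TZ08}. It matters in the classification of unitary complex Hadamard matrices, that is, of unitary matrices with all entries of equal modulus. Once the phases of one row and one column are fixed, the defect bounds the dimension of a smooth family of such matrices passing through $U$.

The basic example is the Fourier matrix $F_N$. The main theorem of \cite{TZ08} evaluates its defect as
\begin{equation}\label{eq_intro}
  \dd(F_N)=\sum_{s=1}^{N-1}\bigl(\gcd(N,s)-1\bigr),
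\end{equation}
and S{\l}omczy\'nski, in an appendix to that paper, converts the sum into a product over the prime divisors of $N$.

Several derivations are known. In \cite{TZ08} the defect is expressed through a linear system for a real matrix of phases. After a Fourier transform the unknowns become complex and are tied together by conjugation, and odd and even $N$ are counted separately. Banica \cite{Ba13} carried this method over to finite abelian groups. Karabegov \cite{Ka08}, followed by Tadej \cite{Ta13}, identifies the kernel of the tangent map with the purely imaginary fixed vectors of a Berezin transform, shows that its eigenspaces are closed under conjugation, and diagonalizes it. Barros e S\'a and Bengtsson \cite{BB13} solve a complexified system and impose unitarity afterwards. Nicoara and White \cite{NW14} use commuting squares. The most compact form of their approach appears in Hopkins and Nicoara \cite[Sections 1 and 2]{HN26}. There the kernel is identified with the anti-Hermitian part of the orthogonal complement of a span of commutators, the span is found from the Weyl relation, and the anti-Hermitian part is shown to be a real form of the complement.

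Each of these arguments has three stages: the problem is translated into one about a complex space, that space is computed, and the real dimension is recovered. The best of them are already short. Our aim is to remove the first and the third stage altogether.

The two stages arise because a complex Fourier basis couples the frequencies $s$ and $-s$ of a real vector, just as matrix units couple the entries $(j,l)$ and $(l,j)$ of an anti-Hermitian matrix. A common factor $1-\Ii$ undoes both couplings at once. It gives one tangent vector for each {\sl ordered} pair of rows $(j,j+s)$ and one {\sl real} wave $h_s$ for each frequency, and the tangent map sends this vector to a multiple of
\[
  (e_j-e_{j+s})\,h_s^T .
\]
Only the cycles of $j\mapsto j+s$ remain to be counted.

The separate ingredients are not new. The count of cycles occurs in \cite{TZ08,BB13}, and the effect on $f$ of mixing two rows is computed in \cite[Section 2.2]{TZ08}. The waves $h_s$ are those of the Hartley transform \cite{Ha42,Br83}. Coefficients $1\pm\Ii$ are a known means of making an operator basis Hermitian, used for instance in \cite{AEHK16}. What this work adds is the matching of the two real bases, expressed by identity (\ref{eq_key}) below. None of the cited results is assumed in the proofs.

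Section \ref{sec_defect} recalls the definition and introduces the tangent vectors. Section \ref{sec_Fourier} proves the formula in all three forms stated in \cite{TZ08}. Section \ref{sec_orbits}, which is not needed for the formula, treats the orbits of prime power size, and Section \ref{sec_conclusions} contains closing comments.

Rows and columns are indexed by $\Z_N=\{0,\ldots,N-1\}$, with addition modulo $N$. We write $e_j$ for the standard basis columns, $\ones$ for the column of ones, and $x(m)$ for the $m$-th entry of a vector $x$. As usual, $\gcd(N,0)=N$.

\section{The defect and the tangent map}
\label{sec_defect}

\subsection{Definition}

The space tangent to $\U$ at $U$ is the real vector space $\T_U\U=\{EU:\ E^*=-E\}$. Differentiation of (\ref{eq_f}) gives
\begin{equation}\label{eq_Df}
  [Df_U(V)]_{r,m}=2\Re\bigl(\overline{U}_{r,m}V_{r,m}\bigr).
\end{equation}

\begin{definition}
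The defect of an $N\times N$ unitary matrix $U$ is
\[
  \dd(U)=(N-1)^2-\dim Df_U(\T_U\U).
\]
\end{definition}

\subsection{One tangent vector for each ordered pair of rows}

\begin{lemma}\label{lem_rows}
The matrices
\[
  E^{(j,l)}=(1-\Ii)\,e_je_l^T-(1+\Ii)\,e_le_j^T,\qquad j,l\in\Z_N,
\]
span the real space of anti-Hermitian matrices. For every unitary $U$,
\begin{equation}\label{eq_rows}
  [Df_U(E^{(j,l)}U)]_{r,m}
  =2(\delta_{r,j}-\delta_{r,l})\Re\bigl((1-\Ii)\,\overline{U}_{j,m}U_{l,m}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Each $E^{(j,l)}$ is anti-Hermitian. The difference and the sum of $E^{(j,l)}$ and $E^{(l,j)}$ are $2(e_je_l^T-e_le_j^T)$ and $-2\Ii(e_je_l^T+e_le_j^T)$, which are the usual generators. By (\ref{eq_Df}), the left side of (\ref{eq_rows}) equals
\[
  2\delta_{r,j}\Re\bigl((1-\Ii)\,\overline{U}_{j,m}U_{l,m}\bigr)
  -2\delta_{r,l}\Re\bigl((1+\Ii)\,\overline{U}_{l,m}U_{j,m}\bigr),
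\]
and the two numbers under $\Re$ are complex conjugates.
\end{proof}

\section{The defect of the Fourier matrix}
\label{sec_Fourier}

Let $\omega=e^{2\pi\Ii/N}$, and let $F=F_N$ be the matrix with entries $F_{j,m}=\omega^{jm}/\sqrt N$.

\subsection{The main result}

\begin{theorem}[Tadej and \.Zyczkowski]\label{thm_main}
For every $N\geq1$,
\[
  \dd(F_N)=\sum_{s=1}^{N-1}\bigl(\gcd(N,s)-1\bigr).
\]
\end{theorem}

\begin{proof}
For $s\in\Z_N$ define $h_s\in\R^N$ by
\[
  h_s(m)=\Re\bigl((1-\Ii)\,\omega^{sm}\bigr)=\cos\frac{2\pi sm}{N}+\sin\frac{2\pi sm}{N}.
\]
Summing $h_s(m)h_t(m)=\Re\omega^{(s-t)m}+\Im\omega^{(s+t)m}$ over $m$ gives $h_s^Th_t=N\delta_{s,t}$, so these vectors form a basis of $\R^N$.

Since $\overline{F}_{j,m}F_{j+s,m}=\omega^{sm}/N$, formula (\ref{eq_rows}) reads
\begin{equation}\label{eq_key}
  Df_F\bigl(E^{(j,j+s)}F\bigr)=\frac2N\,(e_j-e_{j+s})\,h_s^T .
\end{equation}
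Hence
\[
  Df_F(\T_F\U)=\bigoplus_{s=1}^{N-1}L_s\,h_s^T,
  \qquad\mbox{where}\quad
  L_s=\operatorname{span}_\R\{e_j-e_{j+s}:\ j\in\Z_N\}.
\]
The sum is direct because the $h_s$ are independent, and $s=0$ is omitted because $L_0=0$.

A vector is orthogonal to $L_s$ exactly when it is constant on each coset of the subgroup of $\Z_N$ generated by $s$. These cosets are the residue classes modulo $\gcd(N,s)$. Thus $\dim L_s=N-\gcd(N,s)$, and
\[
  \dd(F_N)=(N-1)^2-\sum_{s=1}^{N-1}\bigl(N-\gcd(N,s)\bigr)
  =\sum_{s=1}^{N-1}\bigl(\gcd(N,s)-1\bigr).
\]
\end{proof}

The other two expressions of \cite{TZ08} follow by arithmetic. The second amounts to the classical evaluation of Pillai's gcd-sum function, surveyed in \cite{To10}.

\begin{theorem}\label{thm_forms}
Let $N\geq1$ have the prime factorization $N=p_1^{k_1}\cdots p_n^{k_n}$. Then
\begin{description}
\item[a)]
\[
  \dd(F_N)=
  \begin{cases}
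    1-N+2\sum_{s=1}^{(N-1)/2}\gcd(N,s) & \mbox{if $N$ is odd},\\[4pt]
    1-\frac N2+2\sum_{s=1}^{N/2-1}\gcd(N,s) & \mbox{if $N$ is even};
  \end{cases}
\]
\item[b)]
\[
  \dd(F_N)=N\Biggl(\prod_{j=1}^n\Bigl(1+k_j-\frac{k_j}{p_j}\Bigr)-2\Biggr)+1 .
\]
\end{description}
\end{theorem}

\begin{proof}
{\bf a)} In Theorem \ref{thm_main} pair $s$ with $N-s$. For even $N$ the unpaired index is $N/2$, and $\gcd(N,N/2)=N/2$.

{\bf b)} Theorem \ref{thm_main} can be written as
\begin{equation}\label{eq_full}
  \dd(F_N)+2N-1=\sum_{s\in\Z_N}\gcd(N,s),
\end{equation}
so we need the mean of $\gcd(N,s)$ over $\Z_N$. By the Chinese remainder theorem it is the product of the corresponding means for the factors $p_j^{k_j}$. Now
\[
  \gcd(p^k,s)=1+\sum_{1\leq t\leq k,\ p^t\mid s}(p^t-p^{t-1}),
\]
and $p^t$ divides a fraction $p^{-t}$ of the residues modulo $p^k$. The mean for $p^k$ is therefore $1+k(1-1/p)$.
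\end{proof}

\subsection{Special cases and an extension}

For $N\geq2$ every term in Theorem \ref{thm_main} is non-negative, and all of them vanish exactly when $N$ is prime. In the first composite case, $N=4$, the waves are
\[
  h_1^T=(1,1,-1,-1),\qquad h_2^T=(1,-1,1,-1),\qquad h_3^T=(1,-1,-1,1).
\]
The spaces $L_1,L_2,L_3$ have dimensions $3,2,3$, so $\dd(F_4)=9-8=1$. For distinct primes $p,q$, Theorem \ref{thm_forms} gives
\[
  \dd(F_{pq})=2(p-1)(q-1),\qquad \dd(F_{p^k})=p^{k-1}\bigl((p-1)k-p\bigr)+1 .
\]

\begin{remark}
{\rm The proof of Theorem \ref{thm_main} also covers a Kronecker product of Fourier matrices, indexed by $G=\Z_{N_1}\times\cdots\times\Z_{N_r}$. One replaces $\omega^{sm}$ by $\exp(2\pi\Ii\sum_a s_am_a/N_a)$, and $\gcd(N,s)$ by the number $[G:\langle s\rangle]$ of cosets. The defect comes out as $\sum_{s\neq0}([G:\langle s\rangle]-1)$, the value found in \cite{Ba13,Ta13}.}
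\end{remark}

\section{Orbits through Fourier matrices of a prime power size}
\label{sec_orbits}

It is shown in \cite[Section 6]{TZ08} that for $N=p^k$ the defect is attained by an explicit orbit; see also \cite[Appendix B]{BB13}. We recover that orbit here. The cancellation of $p$-th roots of unity is the same as in \cite{TZ08}, but in the basis $h_s$ it follows from one shift of a summation index.

For a real matrix $R$ let $V(R)$ have the entries $F_{j,m}e^{\Ii R_{j,m}}$. Call a matrix {\sl dephased} if it agrees with $F$ in row $0$ and column $0$. Put
\[
  \RR=\Bigl\{\sum_{s\in\Z_N}c_sh_s^T:\ c_s\in L_s^\perp\Bigr\},
\]
and let $\RR_0$ consist of the matrices in $\RR$ that vanish in row $0$ and column $0$.

\begin{theorem}[Tadej and \.Zyczkowski]\label{thm_orbit}
Let $N=p^k$ with $p$ prime and $k\geq1$.
\begin{description}
\item[a)] The space $\RR_0$ has dimension $\dd(F_N)$.
\item[b)] The matrix $V(R)$ is unitary for every $R\in\RR$.
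\item[c)] Every dephased unitary complex Hadamard matrix sufficiently close to $F_N$ equals $V(R)$ for some $R\in\RR_0$.
\end{description}
\end{theorem}

\begin{proof}
{\bf a)} By (\ref{eq_full}), $\dim\RR=\dd(F_N)+2N-1$. We have $h_0=\ones$, $L_0^\perp=\R^N$, and $\ones\in L_s^\perp$ for every $s$. So $\RR$ contains the $(2N-1)$-dimensional space of matrices $a\ones^T+\ones b^T$ with $a,b\in\R^N$. Exactly one of them agrees with a given $R$ in row $0$ and column $0$, so they form a complement of $\RR_0$ in $\RR$.

{\bf b)} The rows of $V(R)$ have norm one, and their inner products are
\begin{equation}\label{eq_g}
  g_{j,l}(R)=\frac1N\sum_{m\in\Z_N}\omega^{(j-l)m}\,e^{\Ii(R_{j,m}-R_{l,m})},\qquad j\neq l .
\end{equation}
Write $j-l=p^vu$ with $p\nmid u$ and $0\leq v<k$. If $p^{v+1}\nmid s$, then $\gcd(N,s)$ divides $j-l$, and so $c_s(j)=c_s(l)$. The difference of rows $j$ and $l$ of $R$ is thus a combination of the $h_s$ with $p^{v+1}\mid s$, all of which have period $t=p^{k-v-1}$. Substituting $m+t$ for $m$ in (\ref{eq_g}) gives $g_{j,l}(R)=e^{2\pi\Ii u/p}g_{j,l}(R)$. Hence $g_{j,l}(R)=0$.

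{\bf c)} Let $g=(g_{j,l})_{j\neq l}$, defined by (\ref{eq_g}) on all real matrices. If $Dg_0(Q)=0$, then
\[
  \sum_{m\in\Z_N}\omega^{sm}(Q_{j+s,m}-Q_{j,m})=0\qquad\mbox{for all } j,s .
\]
Adding the real and imaginary parts shows that $Qh_s\in L_s^\perp$, whence $Q=\frac1N\sum_s(Qh_s)h_s^T\in\RR$. So there is $\gamma>0$ with $\|Dg_0(Q)\|\geq\gamma\|Q\|$ for all $Q\in\RR^\perp$.

A unitary complex Hadamard matrix near $F$ has the form $V(R+Q)$ with small $R\in\RR$ and $Q\in\RR^\perp$. By b) and the continuity of $Dg$,
\[
  0=\|g(R+Q)-g(R)\|=\Bigl\|\int_0^1Dg_{R+\tau Q}(Q)\,d\tau\Bigr\|\geq\frac\gamma2\,\|Q\| .
\]
Thus $Q=0$. If the matrix is dephased, then $R\in\RR_0$, because $R$ is small.
\end{proof}

\section{Conclusions}
\label{sec_conclusions}

In the real bases $E^{(j,j+s)}F$ and $\frac2N e_jh_s^T$, the tangent map of $f$ at $F_N$ has the matrix $I-\Pi$, where $\Pi$ represents the permutation $(j,s)\mapsto(j+s,s)$ of $\Z_N\times\Z_N$. Formula (\ref{eq_intro}) says that $\dd(F_N)+2N-1$ is the number of cycles of this permutation. All frequencies are handled alike, including $s=N/2$.

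The construction of the orbit uses one further fact, that the divisors of a prime power are totally ordered by divisibility. Some restriction on $N$ is necessary: Hopkins and Nicoara \cite{HN26} show that no smooth dephased family through $F_N$ attains the defect when $N$ is neither a prime power nor twice a prime.

\begin{thebibliography}{99}

\bibitem{TZ06} W. Tadej and K. \.Zyczkowski, A concise guide to complex Hadamard matrices, {\sl Open Syst. Inf. Dyn.} {\bf 13}, 133--177 (2006).

\bibitem{TZ08} W. Tadej and K. \.Zyczkowski, Defect of a unitary matrix, with an appendix by W. S{\l}omczy\'nski, {\sl Linear Algebra Appl.} {\bf 429}, 447--481 (2008); arXiv:math/0702510.

\bibitem{Ba13} T. Banica, The defect of generalized Fourier matrices, {\sl Linear Algebra Appl.} {\bf 438} (2013); arXiv:1210.2556.

\bibitem{Ka08} A. V. Karabegov, A mapping from the unitary to doubly stochastic matrices and symbols on a finite set, arXiv:0806.2357 (2008); announced in preprint YERPHI-1194(71)-89, Yerevan (1989).

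\bibitem{Ta13} W. Tadej, Defect and equivalence of unitary matrices. The Fourier case, arXiv:1310.8119 (2013).

\bibitem{BB13} N. Barros e S\'a and I. Bengtsson, Families of complex Hadamard matrices, {\sl Linear Algebra Appl.} {\bf 438}, 2929--2957 (2013); arXiv:1202.1181.

\bibitem{NW14} R. Nicoara and J. White, The defect of a group-type commuting square, {\sl Rev. Roumaine Math. Pures Appl.} {\bf 59} (2014).

\bibitem{HN26} S. Hopkins and R. Nicoara, Obstructions to Hadamard deformations of Fourier matrices, arXiv:2611.21871 (2026).

\bibitem{Ha42} R. V. L. Hartley, A more symmetrical Fourier analysis applied to transmission problems, {\sl Proc. IRE} {\bf 30}, 144--150 (1942).

\bibitem{Br83} R. N. Bracewell, Discrete Hartley transform, {\sl J. Opt. Soc. Am.} {\bf 73}, 1832--1835 (1983).

\bibitem{AEHK16} A. Asadian, P. Erker, M. Huber and C. Kl\"ockl, Heisenberg--Weyl observables: Bloch vectors in phase space, {\sl Phys. Rev. A} {\bf 94}, 010301 (2016); arXiv:1512.05640.

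\bibitem{To10} L. T\'oth, A survey of gcd-sum functions, {\sl J. Integer Seq.} {\bf 13}, Article 10.8.1 (2010).

\end{thebibliography}
\end{document}
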